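\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem{Lem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\title{Uniqueness and asymptotics of ancient ovaloids for flows by homogeneous curvature functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We classify the closed, convex, rotationally symmetric ancient solutions with a cylindrical blowdown, for flows whose speed is a monotone symmetric function of the principal curvatures, homogeneous of degree $\alpha>0$. No convexity or concavity of the speed is required. For $\alpha\ge1$ there is exactly one such solution up to translations and dilations, and we determine its asymptotic shape. For $\alpha<1$ there is none.
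\end{abstract}

\section{Introduction}

This paper concerns closed convex hypersurfaces of $\R^{n+1}$ which contract, for all negative times, with a speed that is homogeneous of degree $\alpha$ in the principal curvatures. Risa and Sinestrari \cite{RS} showed that for $\alpha\geq1$ every such flow which is parabolic on cylinders has an \emph{ovaloid}: a rotationally symmetric ancient solution whose blowdowns converge to the shrinking cylinder along a subsequence. Under the same hypotheses, we prove that the ovaloid is unique up to translations and dilations, that no subsequence is needed, and we describe the shape of the solution as $t\to-\infty$. We also show that ovaloids do not exist when $\alpha<1$, so the range of exponents in \cite{RS} is optimal.

For the mean curvature flow, ovaloids were constructed by White \cite{W} and by Haslhofer and Hershkovits \cite{HH}. Angenent, Daskalopoulos and Sesum found their asymptotics \cite{ADS1} and proved their uniqueness among noncollapsed, uniformly two-convex solutions \cite{ADS2}. Solutions asymptotic to cylinders with more flat directions have since been constructed and classified, see \cite{DH,BL,CDZ}.

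For other speeds of degree one, existence is due to Risa \cite{R} and to Lu and Zhou \cite{LZ}. Cogo, Lynch and Vi\v{c}\'anek Mart\'inez \cite{CLV} classified the noncompact, convex, noncollapsed, uniformly two-convex ancient solutions for a class of convex or concave speeds of degree one, and conjectured that the ovaloid is unique in the compact case. Uniqueness theorems are available for solutions confined to a slab \cite{BLT,RL}, and for the Gauss curvature flow in a fixed cylinder \cite{CCD}; see also \cite{CCN}. These solutions do not have a shrinking cylinder as blowdown. We know of no earlier result on the uniqueness or the sharp asymptotics of ovaloids for a speed other than the mean curvature.

When $\alpha=1$, our theorem confirms the conjecture of \cite{CLV} for rotationally symmetric solutions with cylindrical blowdown, for a larger class of speeds. We assume rotational symmetry throughout and do not attempt to derive it. When $\alpha>1$ the asymptotics differ from those of \cite{ADS1}. The radius grows like $|t|^{1/(1+\alpha)}$, the length like $|t|^{1/2}$ whatever the value of $\alpha$, and the largest curvature decays like $|t|^{-1/(2\alpha)}$. The threshold $\alpha=1$ arises because the quadratic mode of the linearised flow on the cylinder has eigenvalue $\alpha-1$.

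The asymptotic analysis follows the scheme of \cite{ADS1,BC,CLV}, which combines inner barriers with the spectral alternative of Merle and Zaag \cite{MZ}. Our barriers are explicit functions instead of shrinkers. For uniqueness we use intersection arguments \cite{Ma,An,AAG} to order ovaloids by the way their profiles cross, in the spirit of the steepness ordering of fronts \cite{DGM}. If $\alpha=1$, all ovaloids agree to leading order, and as in \cite{ADS2,BL} one has to control the difference of two solutions by its size on a bounded part of the cylinder. We do this with a barrier obtained by deforming one of the two solutions, which replaces the weighted integral estimates at the tips in \cite{ADS2}.

Section 2 contains the hypotheses and the basic tools. In Section 3 we study the backward limit and prove nonexistence for $\alpha<1$. The asymptotics are derived in Section 4, and the main theorem is stated and proved in Section 5.

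\section{Preliminaries and notation}

We consider the flow $\partial_t\varphi=-f\nu$ of hypersurfaces $M_t\subset\R^{n+1}$, $n\ge2$, where $\nu$ is the outer normal. Let $\Gamma_0$ be the set of permutations of the vectors $(\lambda,\mu,\dots,\mu)$ with $0\le\lambda\le\mu$, $\mu>0$. Our hypotheses are those of \cite{RS}, with every positive degree allowed.
\begin{description}
\item[(F1)] $f$ is smooth and symmetric on an open symmetric cone $\Gamma\supset\Gamma_0$.
\item[(F2)] $\partial f/\partial\lambda_i>0$ on $\Gamma$ for all $i$.
\item[(F3)] $f$ is homogeneous of degree $\alpha>0$.
\item[(F4)] $f>0$ on $\Gamma$.
\end{description}
We rescale time so that $f(0,1,\dots,1)=1$, and set
\[
g(s)=f(s,1,\dots,1),\qquad d=g'(0)>0,\qquad G=\max_{[0,1]}g'.
\]

A \emph{solution} always means a smooth ancient solution, on its maximal time interval, consisting of closed convex hypersurfaces invariant under the rotations about the $x$-axis, where $x=x_1$. Translations are along this axis and in time. The dilation $\Lambda M$ is the solution $t\mapsto\Lambda M_{t/\Lambda^{1+\alpha}}$. We write $K_t$ for the body bounded by $M_t$, $I_t$ for its projection to the axis, and $u(x,t)$ for the radius of its section at $x$, with $u=0$ outside $I_t$. We set
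\[
a(t)=\tfrac12|I_t|,\qquad b(t)=\max u(\cdot,t),\qquad E(t)=a(t)/b(t).
\]
Let $\lambda$ and $\mu$ be the axial and the radial curvature. Away from the poles,
\[
\mu=\frac1{u\sqrt{1+u_x^2}},\qquad s:=\frac\lambda\mu=-\frac{uu_{xx}}{1+u_x^2}.
\]
At the poles $\mu>0$ and $s=1$. Hence $s$ ranges in an interval containing $1$, on which $g$ is increasing. The speed is $F=\mu^\alpha g(s)$, and
\begin{equation}\label{equ}
u_t=-u^{-\alpha}(1+u_x^2)^{\frac{1-\alpha}2}g(s).
\end{equation}
Following \cite{RS}, a solution is \emph{axially stretched} if $0\le s\le1$.

The shrinking cylinder has radius $\rho(t)=((1+\alpha)|t|)^{1/(1+\alpha)}$. In the variables $\tau=-\log\rho$, $y=x/\rho$, $U=u/\rho$ we have
\begin{equation}\label{eqU}
U_\tau=U-yU_y-U^{-\alpha}(1+U_y^2)^{\frac{1-\alpha}2}g(s).
\end{equation}
We call a solution an \emph{ovaloid} if $U(\cdot,\tau_j)\to1$ locally uniformly along some sequence $\tau_j\to-\infty$. We will use Theorems 1 and 2 of \cite{RS} in the following form.

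\begin{thmA}
Let $\alpha\ge1$. Then an ovaloid exists, and every axially stretched solution converges to a round point in finite time.
\end{thmA}

Given two profiles $u,\hat u$, we say that the first hypersurface \emph{protrudes} from the second if there are $x_1<x_2<x_3$ with $u>\hat u$ at $x_2$ and $u<\hat u$ at $x_1$ and $x_3$. This condition is open under uniform convergence, and it fails if $\{u<\hat u\}$ is an interval. The next lemma is of classical type \cite{Ma,An,AAG}; we give a proof which covers the poles.

\begin{Lem}\label{sturm}
Let $M,\hat M$ be solutions and $t_1<t_2$. If $K_{t_1}\subset\hat K_{t_1}$, then $K_{t_2}\subset \hat K_{t_2}$. If $M_{t_2}$ protrudes from $\hat M_{t_2}$, then $M_{t_1}$ protrudes from $\hat M_{t_1}$.
\end{Lem}
\begin{proof}
We claim that every component $\Omega$ of $\{u>\hat u\}$ in $\R\times[t_1,t_2]$ meets $\{t=t_1\}$. Suppose not, and let $\tilde u(x,t)=\hat u(x,t-\eps(t-t_1+1))$. The corresponding hypersurfaces $\tilde M_t$ strictly enclose $\hat M_t$ and move with $1-\eps$ times the speed prescribed by their curvature. For small $\eps>0$ the set $\Omega\cap\{u>\tilde u\}$ is nonempty. Let $(x_0,t_0)$ be a point of its closure with least time.

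If $u(x_0,t_0)>0$, then $(x_0,t_0)\in\Omega$. Otherwise $x_0$ is a pole of $M_{t_0}$ and $\tilde u(x_0,t_0)=0$, so $\hat u$ vanishes nearby. In both cases all nearby points with $u>0$ lie in $\Omega$. Hence $t_0>t_1$, and $u\le\tilde u$ near $(x_0,t_0)$ for $t\le t_0$. Thus $M_t$ has a first local contact with $\tilde M_t$ from inside, either at a regular point or at a common pole. Comparing curvatures there gives $F\ge\hat F$, while comparing velocities gives $F\le(1-\eps)\hat F$. This proves the claim, and with it the first assertion.

For the second, apply the claim to $u-\hat u$ and to $\hat u-u$. Each point $(x_i,t_2)$ is joined to $\{t=t_1\}$ by a path on which $u-\hat u$ keeps its sign. The middle path meets neither of the other two, so the endpoints appear in the same order.
\end{proof}

\begin{Lem}\label{basic}
Let $M$ be axially stretched.
\begin{enumerate}
\item[(i)] We have $\mu\ge1/b$, $u|u_x|\le b$ and $u^2\le2b\operatorname{dist}(x,\partial I_t)$. If $u(x,t)=b(t)$, then $K_t$ contains the ball of radius $b(t)$ centred on the axis at $x$.
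\item[(ii)] We have $1\le-b^\alpha b'\le g(1)$ almost everywhere.
\item[(iii)] If $b(t_0)=1$ and $u(x_0,t_0)\ge\theta>0$, then on $[x_0-c,x_0+c]\times[t_0-1,t_0]$ we have $u\ge c$ and every derivative of $u$ is bounded. The constants depend only on $f$, $\theta$ and the order of the derivative.
\end{enumerate}
\end{Lem}
\begin{proof}
The inequality $s\le1$ says that $u^2+x^2$ is convex on $I_t$. This function therefore lies above its tangent line at $x$, which means that $K_t$ contains the ball of radius $1/\mu$ centred at $x+uu_x$. This gives (i). Evaluating \eqref{equ} at a maximum point gives (ii).

For (iii), we obtain from (i), (ii), concavity and the monotonicity of $K_t$ that $u$, $1/u$ and $u_x$ are bounded on a larger rectangle. Since $0\le s\le1$, so are $u_{xx}$ and $u_t$, and hence $u_x$ is H\"older continuous. The function $u_t$ solves a linear uniformly parabolic equation with bounded coefficients, so it is H\"older continuous by the Krylov--Safonov estimate. Solving \eqref{equ} for $u_{xx}$, we see that $u_{xx}$ is H\"older continuous as well, and the Schauder estimates apply.
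\end{proof}

We record two consequences. First, let $M^j$ be axially stretched solutions with $b_j(t_0)\le C$ and $u_j(0,t_0)\ge c>0$. Along a subsequence the intervals $I^j_{t_0}$ converge to an interval with interior $J\ni0$, and $u_j$ converges locally smoothly on $J\times(-\infty,t_0]$ to a positive solution $\bar u$ of \eqref{equ}. By (i),
\begin{equation}\label{ends}
\bar u(\cdot,t_0)\to0\quad\text{at every finite endpoint of }J.
\end{equation}
Second, write $g(s)=1+s\tilde g(s)$ with $\tilde g>0$. Then, on the rectangles in (iii), $u-\rho$ solves a linear homogeneous uniformly parabolic equation with bounded smooth coefficients, provided $\rho$ is comparable to $b$.

\section{Backward limits of axially stretched solutions}

\begin{thm}\label{limit}
\begin{enumerate}
\item[(a)] Let $\alpha\ge1$. A solution is an ovaloid if and only if it is axially stretched and is not a shrinking sphere. In this case $U(\cdot,\tau)\to1$ in $C^\infty_{loc}$ as $\tau\to-\infty$.
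\item[(b)] Let $\alpha<1$. Then $E(t)$ stays bounded as $t\to-\infty$ on every axially stretched solution, and there are no ovaloids.
\end{enumerate}
\end{thm}

\begin{Lem}\label{stretched}
Every ovaloid is axially stretched.
\end{Lem}
\begin{proof}
Consider any shrinking sphere centred on the axis. In the rescaled variables it converges, as $\tau\to-\infty$, to the sphere of radius $g(1)^{1/(1+\alpha)}>1$ about the origin. By concavity $U(\cdot,\tau_j)\to1$ in $C^1_{loc}$, so for large $j$ the set where the ovaloid lies below the sphere is an interval. By Lemma \ref{sturm}, no $M_t$ protrudes from a sphere centred on the axis. But if $s>1$ at some point, then $M_t$ protrudes from a sphere slightly smaller than the one tangent along the parallel through that point.
\end{proof}

A solution is \emph{centred at $t^*<0$} if $u(0,t^*)=b(t^*)=\rho(t^*)$. Any time slice can be brought into this position by a translation.

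\begin{Lem}\label{neck}
For all $\eps,R>0$ there is $E_0$ with the following property. If $M$ is axially stretched and centred at $t^*$, and $E(t)\ge E_0$ at some $t\le t^*$, then $|U-1|\le\eps$ on $[-R,R]$ at time $t$.
\end{Lem}
\begin{proof}
After a dilation, it suffices to consider a sequence $M^j$, centred at $t_j^*\to t^*\in[t_0,0]$, with $E_j(t_0)\to\infty$ at a fixed time $t_0\le t_j^*$. By Lemma \ref{basic}(ii), $P_j=b_j^{1+\alpha}/(1+\alpha)$ subconverges on $(-\infty,t^*)$ to a Lipschitz function $P$ with $P'\le-1$ and $P(t^*-)=|t^*|$. Also $E_j(t)\to\infty$ for every $t\le t_0$.

Suppose that $E_j(t')\to\infty$ for some $t'<t^*$, and let $\bar b=\lim b_j(t')\ge\rho(t')$. By concavity, $u_j(\cdot,t')\ge\bar b-o(1)$ on an interval of length $l_j\to\infty$. Comparing with spheres, we find $c=c(f)>0$ such that $u_j\ge\bar b/2$ on the middle half of this interval at all times $t''\in[t',t'+c|t'|]$ with $t''<t^*$. In particular $E_j(t'')\to\infty$. On the middle third, concavity gives $|u_x|+\int|u_{xx}|\,dx\le C/l_j$, and \eqref{equ} gives
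\[
\partial_t\,\frac{u^{1+\alpha}}{1+\alpha}\ge-1-C(u_x^2+|u_{xx}|).
\]
Averaging in $x$ and integrating in time, we obtain $P(t'')\ge P(t')-(t''-t')$. Iteration yields $P'=-1$ on $(-\infty,t^*)$. Hence $b_j(t)\to\rho(t)$ for $t\le t_0$.

Since $F\ge\mu^\alpha\ge b_j^{-\alpha}$, the support function decreases at least at the rate $b_j^{-\alpha}$. By Lemma \ref{basic}(i), $K^j_t$ therefore contains the ball about the origin of radius
\[
\rho(t_j^*)+\int_t^{t_j^*}b_j^{-\alpha}\ \longrightarrow\ \rho(t).
\]
So any limit $\bar u$ satisfies $\bar u\le\rho$ and $\bar u(0,t)=\rho(t)$. The strong maximum principle gives $\bar u\equiv\rho$, and then $J=\R$ by \eqref{ends}.
\end{proof}

The evolution of the ratio $s$, used in the next proof, also plays a role in the study of pancakes, see e.g. \cite{CCN}.

\begin{Lem}\label{ecc}
Let $\alpha\ge1$. If $M$ is axially stretched and is not a shrinking sphere, then $E(t)\to\infty$ as $t\to-\infty$.
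\end{Lem}
\begin{proof}
Let primes on geometric quantities denote arclength derivatives along the profile, and let $\omega=u'/u=\mu u_x$. Then $\mu'=\omega(\lambda-\mu)$ and $\omega'=-\lambda\mu-\omega^2$. In the normal parametrisation,
\[
\partial_t\lambda=F''+\lambda^2F,\qquad \partial_t\mu=\omega F'+\mu^2F,
\]
so $\partial_ts=(F''-s\omega F')/\mu-F\mu s(1-s)$. Inserting $F'/F=-\alpha\omega(1-s)+(g'/g)s'$, we find
\begin{equation}\label{eqs}
\partial_ts=\mu^{\alpha-1}g'(s)s''+\mathcal B s'+F\mu(1-s)\Big[\alpha u_x^2\big(\alpha(1-s)+1+s\big)+(\alpha-1)s\Big],
\end{equation}
with $\mathcal B$ smooth away from the poles. The last term is nonnegative.

As $M$ is not a shrinking sphere, $s_{\min}(t)=\min_{M_t}s<1$ for $t\ll0$, and the minimum is not attained at a pole. By \eqref{eqs}, $s_{\min}$ is nondecreasing there, with a limit $s_\infty<1$ as $t\to-\infty$. Since $F\mu\ge b^{-1-\alpha}\ge c/|t|$, we also have $\frac{d}{dt}s_{\min}\ge c\,u_x^2/|t|$ almost everywhere, where $u_x$ is evaluated at a minimum point.

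Suppose that $E(t_j)$ is bounded for some $t_j\to-\infty$. There are times $t_j'\in[t_j,t_j/2]$ and minimum points of $s(\cdot,t_j')$ at which $u_x\to0$. The ratio $E(t_j')$ is still bounded, so by concavity $u/b\to1$ at these points. We translate them to $(0,t_0)$ and dilate so that $b(t_0)=1$. We obtain a limit $\bar u$ with $J$ bounded, on which $s\ge s_\infty$ with equality at $(0,t_0)$. By the strong maximum principle $s\equiv s_\infty$, and then \eqref{eqs} forces $\bar u_x\equiv0$. This contradicts \eqref{ends}.
\end{proof}

The property $U\to1$ is invariant under translations, and spheres are not ovaloids. Thus Lemmas \ref{stretched}--\ref{ecc} and Lemma \ref{basic}(iii) prove part (a) of Theorem \ref{limit}. For part (b), and for later use, we need inner barriers. We set $\beta=\max\{2,1+\alpha\}$.

\begin{Lem}\label{barrier}
Let $\delta\in(0,1)$ and $B=20\beta G/\delta^2$. The following holds if $m\ge m_0(\delta)$ and $A>L\ge L_0(\delta,m)$. Let $\eta(\tau)\ge0$ satisfy $\eta'\ge(\alpha-1)\eta$ and $\eta(\tau_2)A^2\le1-\delta$, with $\eta\equiv0$ if $\alpha<1$. Set
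\[
k=\eta(\tau)(y^2-B)+(y/A)^m,\qquad\Sigma=\{y\ge L,\ \tau_1\le\tau\le\tau_2,\ k\le1\}.
\]
If an axially stretched solution satisfies $U^\beta>1-k$ at the points of $\Sigma$ with $y=L$ or $\tau=\tau_1$, then it does so on all of $\Sigma$.
\end{Lem}
\begin{proof}
We require $(m-\beta)\delta>2\beta G$, $m\delta>2g(1)$, $L\ge m$, $L^2\ge B$ and $12\beta Gm^2<(m-\beta)\delta^2L^2$. Write $W=U^\beta$ and $q=(y/A)^m$. On $\Sigma$ we have $y\le A$ and $\eta y^2\le1-\delta$. Consider a first point where $W=1-k$.

Suppose that $k=1$ there, so that the point is a pole and $q\ge\delta$. If $\alpha>1$, then $\beta>2$, and $W\ge1-k$ is incompatible with the bound $u^2\le2b\operatorname{dist}(x,\partial I_t)$. If $\alpha\le1$, the rescaled curvature at the pole is $\mu=2/|W_y|\le2/k_y\le2y/(m\delta)$. The pole then has velocity $y-g(1)\mu^\alpha>0$, while the tip of the barrier does not move to the right. This is impossible at a first contact.

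So $W>0$, and $W_y=-k_y$, $W_{yy}\ge-k_{yy}$, $W_\tau\le-k_\tau$. By \eqref{eqU},
\[
W_\tau=\beta W-yW_y-\beta\Theta g(s),\qquad\Theta=U^{\beta-1-\alpha}(1+U_y^2)^{\frac{1-\alpha}2}.
\]
We have $\Theta\le1$. This is clear if $\alpha\ge1$, and otherwise $\Theta=(1-q+k_y^2/4)^{(1-\alpha)/2}$ with $k_y^2\le q$. Using $g(s)\le1+Gs$, we obtain
\begin{equation}\label{contact}
\beta Gs\ge k_\tau+yk_y-\beta k\ge2B\eta+(m-\beta)q .
\end{equation}
If $q\ge\delta/2$, this contradicts $s\le1$. If $q<\delta/2$, then $W\ge\delta/2$ and
\[
s\le-UU_{yy}\le\frac{k_{yy}}W+\frac{k_y^2}{W^2}\le\frac4{\delta^2}\Big(10\eta+\frac{3m^2q}{L^2}\Big),
\]
which contradicts \eqref{contact} by the choice of $B$ and $L$.
\end{proof}

We fix $m\ge5$ and $L>\sqrt d$ which are admissible for $\delta=1/2$; any larger $L$ would serve equally well. The function $v=U^{1+\alpha}-1$ satisfies, where $U>0$,
\begin{equation}\label{eqv}
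v_\tau=\cL v+N(v,v_y,v_{yy}),\qquad\cL=d\,\partial_y^2-y\,\partial_y+(1+\alpha),
\end{equation}
where $N$ is smooth and vanishes to second order at the origin.

\begin{Lem}\label{growth}
Let $M$ be axially stretched, with $b\le2g(1)\rho$ for $\tau\le\tau_2$. Let $D>0$ be small and $A=L(2\beta D)^{-1/m}$. Suppose that $|v|\le D$ on $[-L,L]\times[\tau_1,\tau_2]$ and on $[-A,A]\times\{\tau_1\}$. Then $U(\pm A,\tau_2)>0$ and
\begin{equation}\label{poly}
|v|\le CD(1+|y|)^m\qquad\text{on }\R\times[\tau_1,\tau_2].
\end{equation}
Each $y$-derivative of $v$ satisfies a bound of the same form for $\tau\ge\tau_1+1$ and $|y|\le cD^{-1/m}$. The constants do not depend on $M$, $D$, $\tau_1$, $\tau_2$.
\end{Lem}
\begin{proof}
Lemma \ref{barrier} with $\eta=0$, applied also to the reflected solution, gives $U^\beta>1-2\beta D(|y|/L)^m$ for $L\le|y|\le A$. Concavity gives $U\le1+CD|y|$ for $|y|\ge L$. This proves the first two assertions. For $|y|\le cD^{-1/m}$ we have $U\ge1/2$, and we apply the Schauder estimates to $u-\rho$ on the rectangles of Lemma \ref{basic}(iii).
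\end{proof}

The operator $\cL$ is selfadjoint in $L^2(e^{-y^2/2d}dy)$. Its eigenfunctions are the Hermite polynomials $H_0=1$, $H_1=y$, $H_2=y^2-d,\dots$, with eigenvalues $1+\alpha-k$. Expanding in this basis, we see that a solution of $V_\tau=\cL V$ on $\R\times(-\infty,0]$ with $|V|\le C(1+|y|)^m$ has the form
\begin{equation}\label{liouville}
V=\sum_{k\le1+\alpha}c_k\,e^{(1+\alpha-k)\tau}H_k .
\end{equation}
If $V$ is concave in $y$, then $c_k=0$ for $k\ge3$. Indeed, the highest mode dominates as $\tau\to-\infty$, and $H_k''$ changes sign for $k\ge3$.

\medskip
\noindent{\em Proof of Theorem \ref{limit} (conclusion).}
Let $\alpha<1$. By Lemma \ref{stretched} it suffices to exclude that $E(t_j)\to\infty$ for some $t_j\to-\infty$ on an axially stretched solution.

Fix a large integer $i$, and define $D_i$ by $L(2\beta D_i)^{-1/m}=3i$. For large $j$, let $t^*$ be the first time after $t_j$ at which $E=i$. We centre the solution at $t^*$, and denote by $\tau_j<\tau^*$ the corresponding rescaled times. On $[\tau_j-i,\tau_j]$ we have $E\ge E(t_j)/C(i)$. So by Lemma \ref{neck} we can choose $j$ such that $|v|<D_i$ on $[-3i,3i]\times[\tau_j-i,\tau_j]$.

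Let $D$ be the maximum of $|v|$ on $[-L,L]\times[\tau_j-i,\tau^*]$. Since $E\ge i$ on $[\tau_j,\tau^*]$, Lemma \ref{neck} shows that $D\to0$ as $i\to\infty$. If $D\le D_i$, Lemma \ref{growth} gives $U(3i,\tau^*)>0$, which is impossible because $M_{t^*}$ has length $2i\rho$. Hence $D>D_i$. The maximum is then attained at some $\bar\tau\in(\tau_j,\tau^*]$, and Lemma \ref{growth} applies with this $D$.

Now let $i\to\infty$. Along a subsequence, $\tau^*-\bar\tau\to T\in[0,\infty]$, and $v(y,\bar\tau+\tau)/D$ converges to a nonzero solution of $V_\tau=\cL V$ with $|V|\le C(1+|y|)^m$ up to time $T$. By \eqref{liouville}, $V=c_0e^{(1+\alpha)\tau}+c_1e^{\alpha\tau}y$. If $T=\infty$, the bound forces $V=0$. If $T<\infty$, the centring gives $V(0,T)=V_y(0,T)=0$, and again $V=0$. This is a contradiction. \qed

\section{Asymptotics of the ancient ovaloids}

From now on $\alpha\ge1$.

\begin{thm}\label{asym}
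Let $M$ be an ovaloid. There is a function $\kappa$, of the form
\[
\kappa(\tau)=\kappa_0\,e^{(\alpha-1)\tau}\ \text{ with }\kappa_0>0\ \text{ if }\alpha>1,\qquad\kappa(\tau)=\frac1{2d|\tau|}\ \text{ if }\alpha=1,
\]
such that the following holds as $\tau\to-\infty$.
\begin{enumerate}
\item[(i)] $U^{1+\alpha}=1-\kappa\,(y^2-d)+o(\kappa)$ in $C^1_{loc}$.
\item[(ii)] For every $\eps>0$ there is $R$ such that, for $\tau\ll0$,
\[
1-(1+\eps)\kappa y^2\le U^{1+\alpha}\le1-(1-\eps)\kappa y^2\qquad\text{if }|y|\ge R,\ U(y,\tau)>0.
\]
\item[(iii)] The poles lie at $x=\pm(1+o(1))\ell(t)$, where $\ell=\rho/\sqrt\kappa$.
\end{enumerate}
\end{thm}

Thus $\ell(t)=\sqrt{(1+\alpha)|t|/\kappa_0}$ if $\alpha>1$, and $\ell(t)\sim\sqrt{2d\,|t|\log|t|}$ if $\alpha=1$.

Let $D(\tau)$ be the supremum of $|v|$ on $[-L,L]\times(-\infty,\tau]$. By Theorem \ref{limit}, $D(\tau)\to0$, and Lemma \ref{growth} applies with $\tau_2=\tau$, with any small positive upper bound for $D(\tau)$, and with $\tau_1$ sufficiently negative.

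\begin{Lem}\label{expansion}
If $D=O(e^{\gamma\tau})$ with $\gamma>\max\{0,\alpha-2\}$, then
\begin{equation}\label{exp}
v=\sum_{k\le2,\ 1+\alpha-k<2\gamma}c_k\,e^{(1+\alpha-k)\tau}H_k+O(|\tau|e^{2\gamma\tau})\qquad\text{in }C^1_{loc}.
\end{equation}
Moreover, $D=O(e^{\gamma\tau})$ cannot hold with $\gamma>\alpha-1$.
\end{Lem}
\begin{proof}
Let $\chi$ be a cutoff function equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, and let $\tilde v=\chi(y/|\tau|)v$. By Lemma \ref{growth}, in the weighted norm,
\[
\|\tilde v\|=O(e^{\gamma\tau}),\qquad\|\tilde v_\tau-\cL\tilde v\|=O(e^{2\gamma\tau}).
\]
On the orthogonal complement of $H_0,H_1,H_2$ we have $\cL\le\alpha-2<\gamma$. Integrating from $-\infty$, we see that this part of $\tilde v$ is $O(e^{2\gamma\tau})$. For $k\le2$ the coefficient $\tilde v_k$ of $H_k$ satisfies $\tilde v_k'=(1+\alpha-k)\tilde v_k+O(e^{2\gamma\tau})$. We integrate this from $-\infty$ if $1+\alpha-k<2\gamma$, and from a fixed time otherwise. This gives \eqref{exp} in $L^2_{loc}$, and interior parabolic estimates give it in $C^1_{loc}$.

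Now let $\gamma>\alpha-1$, so that $c_2=0$. If \eqref{exp} contains a term with $c_1\ne0$, then after a reflection
\begin{equation}\label{above}
U(L,\tau)>1\qquad\text{for all }\tau\le\tau_2,
\end{equation}
for some $\tau_2$. Otherwise we can replace $\gamma$ by $\min\{3\gamma/2,1+\alpha\}$ and repeat the argument. After finitely many steps we reach either \eqref{above} or $\gamma=1+\alpha$. In the latter case $u^{1+\alpha}=\rho^{1+\alpha}+O(1)$ for $|x|\le L\rho$, and \eqref{above} holds for $M_{t-T}$ with $T$ large. But \eqref{above} and Lemma \ref{barrier}, with $\eta=0$ and $\tau_1\ll\tau_2$, give $U(A,\tau_2)>0$ for every $A>L$. This contradicts compactness.
\end{proof}

In particular $D>0$. By Lemma \ref{growth}, for every $\tau_j\to-\infty$ the functions $v(y,\tau_j+\tau)/D(\tau_j)$ subconverge to a limit of the form \eqref{liouville}. The limit is concave, since $U$ is concave and $v=(1+\alpha)(U-1)+O(v^2)$. So it involves only $H_0,H_1,H_2$.

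\medskip
\noindent{\em Proof of (i) for $\alpha>1$.} The limits just described are bounded by $1$ on $[-L,L]\times(-\infty,0]$, so their coefficients are uniformly bounded. Hence for every $T>0$
\[
\limsup_{\tau\to-\infty}\ \max_{|y|\le L}\frac{|v(y,\tau-T)|}{D(\tau)}\le Ce^{-(\alpha-1)T},
\]
with $C$ independent of $T$. Fix $\gamma$ with $\max\{\alpha-2,\frac{\alpha-1}2\}<\gamma<\alpha-1$. For large $T$ we obtain $D(\tau-T)\le e^{-\gamma T}D(\tau)$ for $\tau\ll0$, and so $D=O(e^{\gamma\tau})$. By \eqref{exp}, $v=c_2e^{(\alpha-1)\tau}H_2+O(e^{\gamma'\tau})$ with $\gamma'>\alpha-1$. Lemma \ref{expansion} gives $c_2\ne0$, and concavity gives $c_2<0$. \qed

\medskip
For $\alpha=1$ the mode $H_2$ is neutral. We use the following version of the Merle--Zaag alternative, formulated with suprema as in \cite{BC}. It will also be applied to differences of solutions. We write $w_k$ for the coefficient of $H_k$ in $w$.

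\begin{Lem}\label{MZ}
Let $\alpha=1$, and let $w(y,\tau)$ be continuous. Suppose that $D_w(\tau)=\sup_{[-L,L]\times(-\infty,\tau]}|w|$ is positive and tends to zero as $\tau\to-\infty$, and that $|w|\le CD_w(1+|y|)^m$. Suppose also that, for every $\tau_j\to-\infty$, the functions $w(y,\tau_j+\tau)/D_w(\tau_j)$ subconverge on $\R\times(-\infty,0]$, locally uniformly together with two $y$-derivatives, to a solution of $V_\tau=\cL V$. Let $p(\tau)=\sup_{(-\infty,\tau]}|w_2|$. Then either $D_w=O(e^{\tau/2})$, or
\begin{equation}\label{neutral}
D_w\le Cp\qquad\text{and}\qquad w=w_2H_2+o(p)\ \text{ in }C^2_{loc}.
\end{equation}
\end{Lem}
\begin{proof}
By \eqref{liouville} and dominated convergence,
\[
w=\sum_{k\le2}w_kH_k+o(D_w)\ \text{ in }C^2_{loc},\qquad w_k(\tau-1)=e^{k-2}w_k(\tau)+o(D_w(\tau))\quad(k\le2).
\]
Let $q(\tau)=\sup_{(-\infty,\tau]}(|w_0|+|w_1|)$. Taking suprema, we find that $D_w$ is comparable to $p+q$, and that
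\[
q(\tau-1)\le e^{-1}q(\tau)+o(D_w(\tau)),\qquad p(\tau-1)\ge p(\tau)-o(D_w(\tau)).
\]
If $p=o(q)$, then $q(\tau-1)\le e^{-1/2}q(\tau)$ for $\tau\ll0$, and the first alternative holds. Otherwise there is $\Lambda\geq1$ such that $q\le\Lambda p$ at arbitrarily negative times. At such a time $(q/p)(\tau-1)\le\frac12(q/p)(\tau)+o(1)\le\Lambda$. By iteration and the monotonicity of $p$ and $q$, we get $q=o(p)$.
\end{proof}

\noindent{\em Proof of (i) for $\alpha=1$.} By Lemmas \ref{expansion} and \ref{MZ}, $v$ satisfies \eqref{neutral}. Concavity of the limits gives $v_2\le o(p)$. The function $W=U^2=1+v$ satisfies
\begin{equation}\label{eqW}
W_\tau=2W-yW_y-2g(s),\qquad s=\frac{W_y^2-2WW_{yy}}{W_y^2+4W}.
\end{equation}
Hence in \eqref{eqv}
\begin{equation}\label{quad}
N=-\tfrac d2v_y^2-\tfrac14g''(0)v_{yy}^2+\text{terms of order at least three}.
\end{equation}
By Lemma \ref{basic}(i), $v$ is locally Lipschitz, with $|v_\tau|\le C(1+|y|)$ almost everywhere. At a given time let $\zeta$ be a cutoff function in $y$ at a radius comparable to $D^{-1/m}$, supported in the region of Lemma \ref{growth}. Since $\cL H_2=0$ and the weight is Gaussian,
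\[
\langle v_\tau,H_2\rangle=\langle v,\cL(\zeta H_2)\rangle+\langle N,\zeta H_2\rangle+O(D^3)=\langle N,\zeta H_2\rangle+O(D^3).
\]
By \eqref{neutral}, \eqref{quad} and dominated convergence, $v_2'=-2dv_2^2+o(p^2)$.

Since $v_2\to0$, there are arbitrarily negative times at which $|v_2|=p$. At any such time $v_2<0$ and $|v_2|'>0$, so the equality $|v_2|=p$ persists. Therefore $-v_2=p$ for all $\tau\ll0$, and
\begin{equation}\label{ode}
v_2=-\frac{1+o(1)}{2d|\tau|},\qquad v_2'=-\frac{1+o(1)}{2d\tau^2}.
\end{equation}
This proves (i), with convergence in $C^2_{loc}$. \qed

\medskip
\noindent{\em Proof of Theorem \ref{asym} (conclusion).}
Fix a small $\delta>0$. We apply Lemma \ref{barrier} with $\eta=(1+\delta)\kappa$, with a large exponent $m'$, with a large $R$ in place of $L$, and with $A$ defined by $\eta(\tau_2)A^2=1-\delta$. If $\delta R^2>(1+\delta)B$ and $\tau_2\ll0$, the condition at $y=R$ follows from (i). The initial condition holds for $\tau_1\ll\tau_2$ because $U\to1$.

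If $m'$ is large in terms of $\delta$, then at time $\tau_2$ we have $(y/A)^{m'}\le\delta\eta y^2$ whenever $\eta y^2\le1-2\delta$. For these $y\ge R$ we conclude that $-v\le(1+\delta)\eta y^2$. For larger $y$ we have $-v\le1\le\eta y^2/(1-2\delta)$. Thus the lower bound in (ii) holds for all $|y|\ge R$, including those where $U=0$. In particular, both poles are at distance at least $(1-o(1))\ell$ from the origin.

For the upper bound, let $\Psi=\rho^{1+\alpha}-u^{1+\alpha}$. Since $g(s)\ge1$, equation \eqref{equ} gives $\Psi_t\ge-C(\alpha-1)u_x^2$. Fix $(x,t)$ with $R\rho(t)\le|x|\le(1-\delta)\ell(t)$, and define $t'\le t$ by $R\rho(t')=|x|$. By concavity and the bound on the poles, $u_x^2\le C_\delta\,\rho^2/\ell^2=C_\delta\kappa$ at $x$ during $[t',t]$. If $\alpha>1$, then $\int_{t'}^t\kappa\,dt\le\kappa_0\rho(t')^2/2$, and (i) at time $t'$ gives
\[
\Psi(x,t)\ge\kappa_0x^2\big(1-C_\delta R^{-2}-o(1)\big).
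\]
If $\alpha=1$, then $\Psi(x,t)\ge\Psi(x,t')=\kappa(\tau')x^2(1-dR^{-2}+o(1))$. Here $\kappa(\tau')\sim\kappa(\tau)$, because $\tau-\tau'=O(\log|\tau|)$. In both cases, for large $R$ and $\tau\ll0$,
\[
U^{1+\alpha}\le1-(1-\delta)\kappa y^2\qquad\text{for }R\le|y|\le(1-\delta)\kappa^{-1/2}.
\]
At the outer ends of this range $U^{1+\alpha}\le3\delta$, while $U(0,\tau)\to1$. By concavity, $U^{1+\alpha}\le3\delta$ beyond these points, and the poles satisfy $|y|\le(1+C\delta^{1/(1+\alpha)})\kappa^{-1/2}$. As $\delta$ is arbitrary, (ii) and (iii) follow. \qed

\medskip
By the theorem, the concave functions $\zeta\mapsto U(\zeta/\sqrt\kappa,\tau)$ converge to $(1-\zeta^2)^{1/(1+\alpha)}$ on $(-1,1)$. Hence their derivatives converge locally uniformly. Interpolating with the bounds of Lemma \ref{basic}(iii), we obtain, uniformly on $\{U\ge\theta\}$ for each $\theta>0$,
\begin{equation}\label{inter}
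y\,v_y=2v+o(1),\qquad|U_y|+|U_{yy}|=o(1).
\end{equation}

\section{Uniqueness of the ancient ovaloids}

We can now prove our main result.

\begin{thm}\label{main}
Let $f$ satisfy {\rm(F1)--(F4)}. If $\alpha<1$ there are no ovaloids. If $\alpha\ge1$ there is exactly one ovaloid up to translations and dilations, and it is the only axially stretched solution other than the shrinking spheres. It has the following properties.
\begin{itemize}
\item It is symmetric about a fixed hyperplane orthogonal to the axis, and it shrinks to a round point.
\item Its blowdowns converge to the shrinking cylinder, with the asymptotics of Theorem \ref{asym}.
\item The speed $F_0(t)$ of the poles is nondecreasing, and $F_0(t)\sim\ell(t)/(2|t|)$ as $t\to-\infty$. The largest principal curvature of $M_t$ equals $(F_0/g(1))^{1/\alpha}$.
\item The hypersurfaces $M_t$, dilated about a pole by the factor $F_0^{1/\alpha}$, converge in $C^1_{loc}$ as $t\to-\infty$ to the bowl soliton with unit speed.
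\end{itemize}
\end{thm}

By the bowl soliton we mean the convex rotationally symmetric entire graph satisfying $f=\langle\nu,e_1\rangle$, see \cite{Re}. In view of Theorems A, \ref{limit} and \ref{asym}, it remains to prove uniqueness, symmetry and the statements on the poles. We begin with a comparison estimate which is needed only for $\alpha=1$.

\begin{Lem}\label{PL}
Let $\alpha=1$ and let $L$ be large, depending on $f$. For any two ovaloids $M,\hat M$ there are $C,\tau_0$ with the following property. If $\tau_2\le\tau_0$, $D\ge0$, and $v(L,\tau)\ge\hat v(L,\tau)-D$ for all $\tau\le\tau_2$, then
\[
v\ge\hat v-CDy^5\qquad\text{for }y\ge L,\ \tau\le\tau_2 .
\]
\end{Lem}
\begin{proof}
By (F2) and Euler's identity, $c_0=\min_{[0,1]}(g-sg')>0$. Let $K=(20G+1)/c_0$, and fix a small $\theta\in(0,c_0/4]$ and a smooth function $h$ with
\[
h(Z)=-KZ\ \text{ for }Z\le\theta,\qquad h(Z)=Z\ \text{ for }Z\ge\tfrac12,\qquad h\ge-\tfrac14,\qquad h'\le2.
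\]
Then $1-Z+h(Z)\ge1/4$ on $[0,1]$. Let $\sigma_0>0$ be small, depending on $f$. Below, $o(1)$ refers to $\tau\to-\infty$ and is independent of the parameter $\eps$, which is any number with $\eps L^4>2D$. We write $W=U^2$ and $\hat W=\hat U^2$. For $\tau\ll0$, Theorem \ref{asym} shows that $\hat W\le1$ and $\hat W$ is nonincreasing for $y\ge L$, and that $\hat b\le2\rho$. Define
\[
\sigma=\eps y^4,\qquad\xi=y(1+\sigma),\qquad Z=\hat W(\xi,\tau),\qquad\tilde W=Z-\sigma h(Z).
\]
Let $Y$ be the value of $y$ at which $\sigma=\sigma_0$, and assume for now that $Y>L$. We claim that $W>\tilde W$ on the set where $L\le y\le Y$, $\tau\le\tau_2$, and $\xi$ does not exceed the position of the right pole of $\hat M$.

\emph{The boundary.} At $y=L$ we have $\tilde W\le\hat W(L,\tau)-\eps L^4/2<W$. As $\tau\to-\infty$ we have $W\to1$ and $\tilde W\to1-\sigma$ on $[L,Y]$. At $y=Y$ we apply Theorem \ref{asym} to both solutions, which have the same $\kappa$. It gives $\kappa\xi^2\le1-Z+o(1)$, and so
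\[
W\ge1-\kappa Y^2-o(1)\ge Z+\sigma_0(1-Z)-o(1)\ge\tilde W+\sigma_0/4-o(1).
\]
Thus, if the claim fails, there is a first contact point with $L<y<Y$.

\emph{Contact at a pole.} Suppose that $Z=0$ there. By \eqref{eqW}, the position $y_*$ of the right pole of $M$ satisfies $y_*'=y_*-2g(1)/|W_y|$, and similarly for $\hat y_*$. The contact gives $|W_y|\ge(1+K\sigma)\xi_y|\hat W_y|$. Since $y\xi_y>\xi$, we find $\frac d{d\tau}\xi(y_*)>\hat y_*'$. This is impossible, because $\xi(y_*)-\hat y_*$ has just decreased to zero.

\emph{Contact with $Z>0$.} Let $\hat s$ and the derivatives of $\hat W$ be evaluated at $(\xi,\tau)$, and let $\tilde s$ be the curvature ratio of the profile $\tilde W^{1/2}$. At the contact point $s\le\tilde s$, $W_y=\tilde W_y$ and $W_\tau\le\tilde W_\tau$. Since $y\xi_y=\xi+4y\sigma$, equation \eqref{eqW} gives $Z_\tau+yZ_y=2Z-2g(\hat s)+4\sigma y\hat W_y$. Using \eqref{eqW} also for $W$, we obtain
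\begin{equation}\label{key}
0\le\frac2\sigma\big(g(s)-g(\hat s)\big)+4(1-\sigma h')\,y\hat W_y+2h'\,\big(g(\hat s)-Z\big)-2h .
\end{equation}
We denote by $\mathcal E$ any quantity bounded by $C(\sigma_0+L^{-1})+o(1)$, with $C=C(f)$.

Suppose first that $Z<\theta$. Then locally $\tilde U:=\tilde W^{1/2}=(1+K\sigma)^{1/2}\hat U(\xi,\tau)$. The quantities $\sigma_y,\sigma_{yy},\xi_{yy}$ are $O(\sigma/L)$, and $\hat U$, $\hat U|\hat U_y|$ are at most $2$ by Lemma \ref{basic}(i). With $Q=(1+K\sigma)\xi_y^2\ge1$ we find
\[
-\tilde U\tilde U_{yy}=Q\hat s\,(1+\hat U_y^2)+O(\sigma/L),\qquad1+\tilde U_y^2=1+Q\hat U_y^2+O(\sigma/L).
\]
As $\xi_y=1+5\sigma$, it follows that $s\le\tilde s\le\hat s+(K+10)\sigma\hat s+\sigma\mathcal E$. The second term in \eqref{key} is nonpositive, so the right-hand side is at most
\[
2(K+10)\hat s\,g'(\hat s)-2Kg(\hat s)+4KZ+\mathcal E\le-Kc_0+20G+\mathcal E=-1+\mathcal E .
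\]

Suppose next that $Z\ge\theta$. By \eqref{inter}, $\hat W_y$, $\hat W_{yy}$ and $\hat s$ are $o(1)$, and $y\hat W_y=-2(1-Z)+\mathcal E$. Differentiating $\tilde W$ gives $|\tilde W_y-\hat W_y|+|\tilde W_{yy}-\hat W_{yy}|\le\sigma\mathcal E$, and $|\tilde W-Z|\le\sigma$. The expression for $s$ in \eqref{eqW} is smooth for $W\ge\theta/2$ and vanishes when $W_y=W_{yy}=0$. Hence $|\tilde s-\hat s|\le\sigma\mathcal E$. The right-hand side of \eqref{key} is then at most
\[
(2h'-8)(1-Z)-2h+\mathcal E\le-2(1-Z+h)+\mathcal E\le-\tfrac12+\mathcal E .
\]
Both cases contradict \eqref{key} if $\sigma_0$ is small, $L$ is large and $\tau_0\ll0$. This proves the claim.

Since $|\hat W_y|\le4$, the claim gives $W\ge Z-\sigma\ge\hat W(y,\tau)-5\eps y^5$ for $L\le y\le Y$. For $y\ge\max\{Y,L\}$ we have trivially $\hat W\le1\le\eps y^4/\sigma_0$. We conclude by letting $\eps$ decrease to $2D/L^4$.
\end{proof}

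We assume from now on that $L$ was chosen as large as this lemma requires. For two ovaloids we write $M\preceq\hat M$ if no time slice of $M$ protrudes from any translate of any time slice of $\hat M$. As protrusion is an open condition, the sets
\begin{equation}\label{sets}
\{\Lambda>0:\Lambda M\preceq\hat M\},\qquad\{\Lambda>0:\hat M\preceq\Lambda M\}
\end{equation}
are closed in $(0,\infty)$.

\begin{Lem}\label{total}
Any two ovaloids satisfy $M\preceq\hat M$ or $\hat M\preceq M$. In particular $M\preceq M$.
\end{Lem}
\begin{proof}
By Lemma \ref{sturm}, $M\preceq\hat M$ holds provided that, after any translation of $\hat M$, the set $\{U<\hat U\}$ is an interval for $\tau\ll0$. A translation changes $\hat v$ by $O(e^\tau\hat\kappa)$ in $C^1_{loc}$, because $\hat v$ and its derivatives are locally $O(\hat\kappa)$. The dilation by $\Lambda$ replaces $v(y,\tau)$ with $v(y,\tau+\log\Lambda)$.

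Let $\alpha>1$. Then $\kappa_0$ is invariant under translations, and is multiplied by $\Lambda^{\alpha-1}$ under dilations. Suppose that $\kappa_0<\hat\kappa_0$. By Theorem \ref{asym}(ii) and (iii), $U\ge\hat U$ for $|y|\ge R$ and $\tau\ll0$, with $R$ large. On $[-R,R]$, part (i) shows that $(v-\hat v)/(\hat\kappa-\kappa)\to y^2-d$ in $C^1$. So $\{U<\hat U\}$ is an interval, and $M\preceq\hat M$. Since the sets \eqref{sets} are closed, the same conclusion holds if $\kappa_0\le\hat\kappa_0$.

Let $\alpha=1$, and set $w=\chi(y|\tau|^{-1/(2m)})(v-\hat v)$, with $\chi$ as in Lemma \ref{expansion}. Suppose first that $D_w$ is not $O(e^{\tau/2})$. We apply Lemma \ref{PL} in both orders and on both sides, and find $|v-\hat v|\le CD_w(1+|y|)^m$. By Lemma \ref{growth}, $v$, $\hat v$ and their $y$-derivatives are $O(\kappa(1+|y|)^m)$, hence small, near the support of $w$. There $u-\hat u$ solves a linear parabolic equation with bounded smooth coefficients on the rectangles of Lemma \ref{basic}(iii). So the $y$-derivatives of $v-\hat v$ are also $O(D_w(1+|y|)^m)$. Therefore Lemma \ref{MZ} applies, and $w$ satisfies \eqref{neutral}.

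By \eqref{quad} and Theorem \ref{asym}(i), which holds in $C^2_{loc}$ when $\alpha=1$, the difference of the nonlinear terms is
\[
N-\hat N=4d\kappa w_2\,y^2+2g''(0)\kappa w_2+o(\kappa p)
\]
locally uniformly, and it is bounded by $C\kappa p(1+|y|)^{2m}$ on the support of $w$. The terms produced by the cutoff have norm $o(\kappa p)$. Projecting on $H_2$, we obtain
\[
w_2'=\frac{2w_2+o(p)}{|\tau|}.
\]
Thus $|w_2|$ is increasing whenever $|w_2|=p$. As in the proof of \eqref{ode}, it follows that $|w_2|=p$ for all $\tau\ll0$. Hence $w_2$ has a fixed sign, $|w_2|=|\tau|^{-2+o(1)}$, and
\begin{equation}\label{sign}
v-\hat v=w_2\,\big(y^2-d+o(1)\big)\qquad\text{in }C^1_{loc}.
\end{equation}
This relation survives any translation of $\hat M$, whose effect is exponentially small. Suppose that $w_2>0$. Then $v>\hat v$ at $y=\pm L$ for $\tau\ll0$, and Lemma \ref{PL} with $D=0$ gives $U\ge\hat U$ for $|y|\ge L$. Together with \eqref{sign}, this shows that $\{U<\hat U\}$ is an interval. So $M\preceq\hat M$. If $w_2<0$, then $\hat M\preceq M$ in the same way.

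Finally, suppose that $D_w=O(e^{\tau/2})$, and let $\Lambda<1$. By \eqref{ode}, for the pair $\Lambda M,\hat M$ the coefficient $w_2$ is asymptotic to $|\log\Lambda|/(2d\tau^2)$. This pair falls under the previous case, so $\Lambda M\preceq\hat M$. Letting $\Lambda\to1$, we get $M\preceq\hat M$.
\end{proof}

\noindent{\em Proof of Theorem \ref{main} (conclusion).}

\emph{Uniqueness.} Let $M,\hat M$ be ovaloids. By Lemma \ref{total}, the closed sets \eqref{sets} cover $(0,\infty)$. Neither of them is the whole half-line. Indeed, by Theorem A the dilated time slices of $M$ approximate every sphere, and the sphere of radius $2\rho(t)$ about the origin protrudes from $\hat M_t$ for $t\ll0$. By Theorem \ref{limit} they also approximate every cylinder, and $\hat M_t$ protrudes from a thin cylinder. Since $(0,\infty)$ is connected, the two sets intersect. After a dilation we thus have $M\preceq\hat M$ and $\hat M\preceq M$.

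Given $t$, we can translate $\hat M$ in space and time so that $I_t=\hat I_t$, because $\hat a$ takes every positive value. If $u>\hat u$ at some point, then $M_{t+\eps}$ protrudes from $\hat M_t$ for small $\eps>0$, since its poles have moved inwards. So $u\le\hat u$, and likewise $\hat u\le u$. By Lemma \ref{sturm} the two solutions coincide from time $t$ on. The translation used is the one which matches their extinction points and times, so it does not depend on $t$. Hence the solutions coincide at all times.

\emph{Symmetry.} Let $M$ shrink to the origin at time zero. Its reflection in $\{x=0\}$ is an ovaloid with the same property, so it equals $\Lambda M$ for some $\Lambda$. Then $E(t)=E(t/\Lambda^{1+\alpha})$. Since $E(t)\to\infty$ as $t\to-\infty$, this forces $\Lambda=1$.

\emph{The speed of the poles.} We write the right half of $M_t$ as $x=X(r,t)$, where $r<b(t)$ is the distance from the axis. For $\eps>0$, the positive function $\Delta(r)=X(r,t)-X(r,t+\eps)$ is nondecreasing. Otherwise $\Delta(r_1)>\xi>\Delta(r_2)$ for some $\xi$ and some $0<r_1<r_2$. Then the profile of $M_{t+\eps}+\xi e_1$ lies below that of $M_t$ near the left pole of $M_t$, above it at $X(r_2,t+\eps)+\xi$, and below it at $X(r_1,t)$. This contradicts $M\preceq M$.

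It follows that $K_{t+\eps}+\Delta(0)e_1\subset K_t$, and this inclusion persists at later times by Lemma \ref{sturm}. Hence $a(t)-a(t+\eps)$ is nondecreasing in $t$. So $a$ is concave and $F_0=-a'$ is nondecreasing. As $a\sim\ell$ and $\ell(\Lambda t)/\ell(t)\to\sqrt\Lambda$ for each $\Lambda>0$, concavity gives $F_0\sim\ell/(2|t|)$. The identity $\mu'=\omega(\lambda-\mu)$ shows that $\mu$ is largest at the poles, where $F_0=g(1)\mu^\alpha$.

\emph{The limit at the poles.} The monotonicity of $\Delta$ also shows that $-X_t=F/\langle\nu,e_1\rangle$ is nondecreasing in $r$. Fix $\delta\in(0,1)$. At $r=\delta\rho$, Theorem \ref{asym}, \eqref{inter} and \eqref{equ} give
\[
-X_t=\frac{u_t}{u_x}\sim\frac{\ell}{2|t|\sqrt{1-\delta^{1+\alpha}}}.
\]
As $\delta$ is arbitrary, $F=(1+o(1))F_0\langle\nu,e_1\rangle$ uniformly for $r=o(\rho)$. Moreover $\rho F_0^{1/\alpha}\to\infty$.

Now dilate by $F_0^{1/\alpha}$, and let $z(r)=r\mu$ be the radial component of the normal. Then $z_r=\lambda$, and on bounded intervals
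\begin{equation}\label{bowl}
(z/r)^\alpha\,g(s)=(1+o(1))\sqrt{1-z^2},\qquad s=rz_r/z\in[0,1],\qquad z/r\le g(1)^{-1/\alpha}.
\end{equation}
Along any sequence of times tending to $-\infty$, the functions $z$ subconverge locally uniformly. By \eqref{bowl} they converge in $C^1$ for $r>0$. Each limit satisfies \eqref{bowl} without the error term, so $z<1$, and $z/r\to g(1)^{-1/\alpha}$ as $r\to0$. For fixed $r$ the equation determines $s$ as a decreasing function of $z$. Hence for two limits $z,\hat z$ the function $|\log(z/\hat z)|$ is nonincreasing in $r$, and it tends to zero as $r\to0$. The limit is therefore unique. It defines a convex entire graph with $f=\langle\nu,e_1\rangle$, which is the bowl soliton. \qed

\end{document}
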